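\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}
\swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\rS}{\widetilde\Sigma}
\newcommand{\ev}{\operatorname{ev}}

\title[Cell-like compacta with a contractible suspension]
{The dimension of noncontractible cell-like compacta with a contractible suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

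\begin{document}

\begin{abstract}
We construct a two-dimensional cell-like continuum which is not contractible although its suspension is, and we prove that no one-dimensional compactum behaves in this way. The least dimension of a solution to the Bestvina--Edwards problem is therefore two. All the homotopy groups of the example vanish. We also characterize the finite-dimensional compacta whose suspension is contractible.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation}
A compactum is \emph{cell-like} when every map from it to a finite polyhedron is nullhomotopic. Contractible compacta are cell-like. The converse holds for polyhedra, but fails for spaces such as the topologist's sine curve.

A finite acyclic polyhedron with a nontrivial fundamental group has a contractible suspension, by the theorems of Hurewicz and Whitehead. Such a polyhedron is not cell-like. Bestvina and Edwards asked whether a noncontractible \emph{cell-like} compactum can have a contractible suspension \cite[Problem~D28]{OPIT}; see also \cite{Repovs}.

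Karimov and Repov\v s first found a two-dimensional noncontractible cell-like compactum whose \emph{reduced} suspension is contractible \cite{KR1}. This does not answer the question, since the two suspensions may have different homotopy types when the basepoint is degenerate. They then obtained a positive answer with a three-dimensional example, leaving open the existence of an example of dimension one or two \cite{KR2}. (The content of \cite{KR2} is reported from memory, and none of our proofs relies on it.) Later, Eda, Karimov and Repov\v s built a two-dimensional noncontractible simply connected cell-like continuum \cite{EKR1}. Its second homology group is nonzero \cite{EKR2}, so its suspension is not contractible.

We are not aware of any earlier solution in either of the two remaining dimensions. This paper settles both.

\begin{samepage}
\begin{theorem}\label{thm:main}
\leavevmode
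\begin{enumerate}
\item There exists a two-dimensional cell-like continuum $X$ such that $\Sigma X$ is contractible and $X$ is not. Moreover, $X$ is path-connected and all its homotopy groups vanish.
\item A compactum of dimension at most one whose suspension is contractible is itself contractible.
\end{enumerate}
\end{theorem}
\end{samepage}

Taking products of $X$ with cubes, we see that the Bestvina--Edwards problem has a solution of finite dimension $n$ if and only if $n\geq2$.

\subsection*{Geometric idea}
Our construction resembles the one by which Gaucher distinguishes directed path spaces from trace spaces \cite{Gaucher}. He enlarges a cube by extra coordinates, each of which splits one point; split compact spaces of this kind go back at least to Fedorchuk, and are described in \cite{Koszmider}. Small sets of splittings are harmless, but the full set is not. The failure is detected by an explicit loop in a function space. Any filling of that loop is forced to sweep a prescribed region, and this is incompatible with the pairwise disjoint open sets created by the splittings.

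Our example has similar features, with one necessary difference. The contradiction in \cite{Gaucher} uses uncountably many disjoint open sets, which a metrizable compactum cannot contain. Here a contractible $2$-complex $Y$ is split along two subsets. Each splitting creates a sequence of disjoint open \emph{sheets} converging to the original subset, and this convergence takes over the role of uncountability.

Finitely many sheets are harmless, and so is each of the two splittings on its own (Lemma~\ref{lem:harmless}). A sphere has room to go deep into finitely many sheets only, so the homotopy groups vanish (Proposition~\ref{prop:weak}). However, a disk that is the limit of disks in both sequences of sheets is confined to the intersection of the two subsets. The classical double comb is noncontractible for a similar reason. We arrange that the one-point compactification of this intersection is the acyclic complex of the binary icosahedral group. Its fundamental group obstructs a contraction of $X$ (Proposition~\ref{prop:loop}), while its acyclicity allows a contraction of $\Sigma X$ (Proposition~\ref{prop:suspension}). In contrast with the three-dimensional construction, the acyclic complex enters only as a subquotient of $Y$.

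\subsection*{Germs of maps}
The second part of Theorem~\ref{thm:main} rests on a general criterion. For a compactum $Z$ and a point $z\in Z$, the germs at $z$ of maps from $Z$ to $X$ are organized into a space $\Gamma_z(X)$. A finite-dimensional compactum $X$ is contractible exactly when all these spaces are weakly contractible, and $\Sigma X$ is contractible exactly when they are all acyclic (Theorem~\ref{thm:criterion}). In dimension one, acyclicity forces their fundamental groups to be free, hence trivial. The criterion also shows that if an iterated suspension of $X$ is contractible, then so is the first one (Corollary~\ref{cor:iterated}).

The local-to-global step (Lemma~\ref{lem:descent}) is a special case of the hypercompleteness of sheaves on finite-dimensional paracompact spaces \cite[Section~7.2]{Lurie}, for which we give a direct proof. The fact that a space covered by two nullhomotopic open sets has a free fundamental group goes back to Fox \cite{Fox}. A necessary condition for the contractibility of a suspension was obtained earlier in \cite{KR1}.

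\section{Definitions}

The unit interval is denoted by $I$, the $k$-sphere by $\Sp^k$, and the $k$-disk by $\D^k$. Maps are continuous. A \emph{compactum} is a nonempty compact metrizable space, and a \emph{continuum} is a connected compactum. Dimension means covering dimension. For compacta it agrees with the small inductive dimension, and a countable union of closed sets of dimension at most $d$ has dimension at most $d$ \cite[Chapter~1]{Engelking}.

A space is \emph{weakly contractible} if it is path-connected and all its homotopy groups vanish. A nonempty space is \emph{acyclic} if its reduced singular homology with integer coefficients vanishes. A simply connected acyclic space is weakly contractible by the Hurewicz theorem.

The \emph{suspension} $\Sigma V$ is obtained from $V\times[-1,1]$ by collapsing the two ends to two distinct poles. The \emph{reduced suspension} of a pointed space is $\rS V=\Sp^1\wedge V$. If the inclusion of the basepoint is a closed cofibration, then $\Sigma V\to\rS V$ is a homotopy equivalence \cite[Proposition~0.17]{Hatcher}. We write $Q_+$ for $Q$ with a disjoint basepoint added.

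For a compactum $Q$, the set $C(Q,V)$ of maps carries the compact-open topology. Maps $K\to C(Q,V)$ are identified with maps $Q\times K\to V$.

The \emph{complex} of a finite group presentation has one vertex $*$, one edge for each generator, and one $2$-cell for each relator. If there are as many relators as generators and the group is trivial, this complex is simply connected with Euler characteristic $1$. It is then acyclic, hence contractible.

\section{A split presentation complex}

Consider the words
\[
r_1=b^2(aba)^{-1},\qquad r_2=a^4(bab)^{-1},
\]
and let $Y$ be the complex of the presentation
\begin{equation}\label{eq:Y}
\langle a,b,x_1,x_2\mid r_1x_1^{-1},\ r_2x_2^{-1},\ a,\ ab^{-1}\rangle .
\end{equation}
Name its four $2$-cells $R_1,R_2,W_1,W_2$, in this order, and let $Y^1$ be its $1$-skeleton. For $i=1,2$, let $E_i$ be the circle formed by the edge $x_i$ and the vertex, and put
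\[
N_i=Y^1\cup R_1\cup R_2\cup W_i .
\]
We also write $N=N_1\cap N_2$ and $E=E_1\cup E_2$.

\begin{lemma}\label{lem:complexes}
The complexes $Y$, $N_1/E_1$ and $N_2/E_2$ are contractible. The complex $N/E$ is acyclic, and the loop $a$ is not nullhomotopic in it.
\end{lemma}
\begin{proof}
The group \eqref{eq:Y} is trivial. The three quotients correspond to the presentations
\begin{align*}
N_1/E_1&:\quad\langle a,b,x_2\mid r_1,\ r_2x_2^{-1},\ a\rangle,\\
N_2/E_2&:\quad\langle a,b,x_1\mid r_1x_1^{-1},\ r_2,\ ab^{-1}\rangle,\\
N/E&:\quad\langle a,b\mid r_1,\ r_2\rangle .
\end{align*}
In the first group $a=1$, so $r_1$ gives $b=1$. In the second group $a=b$, so $r_2$ gives $a=1$. Both groups are thus trivial, which proves the first assertion.

The exponent sums of $(a,b)$ in $r_1$ and $r_2$ are $(-2,1)$ and $(3,-2)$. They form a matrix of determinant $1$, so $N/E$ is acyclic. The permutations $a=(1\,2\,3\,4\,5)$ and $b=(1\,4\,2)$, composed from right to left, have product $ab=(1\,5)(3\,4)$. Hence $a^5=b^3=(ab)^2=1$, which implies $aba=b^2$ and $bab=a^4$. This defines a homomorphism on $\pi_1(N/E)$ that does not kill $a$.
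\end{proof}

The sheets will be indexed by the nonzero points of the compactum
\[
S=\{0\}\cup\{(1/n,0):n\geq1\}\cup\{(0,1/n):n\geq1\}\subset\mathbb R^2 .
\]

\begin{notation}
For $T\subset\{1,2\}$, let $q_T:S\to S$ be the map that keeps the coordinates indexed by $T$ and replaces the others by $0$. It is a retraction onto its image $S_T$, and $q_Tq_{T'}=q_{T\cap T'}$. We abbreviate $S_{\{i\}}$ to $S_i$.
\end{notation}

Fix a metric on $Y$ of diameter at most $1$, and let $\delta_i(y)$ be the distance from $y$ to $E_i$. Consider the compact subset
\[
\widetilde X=(Y\times\{0\})\cup(N_1\times S_1)\cup(N_2\times S_2)
\]
of $Y\times S$, and define
\begin{equation}\label{eq:X}
\rho:\widetilde X\longrightarrow Y\times\mathbb R^2,\qquad
\rho(y,s)=\bigl(y,\delta_1(y)s_1,\delta_2(y)s_2\bigr),\qquad
X=\rho(\widetilde X).
\end{equation}
Then $X$ is a compactum and $\rho:\widetilde X\to X$ is a closed quotient map. We have $\rho(y,s)=\rho(y,s')$ if and only if $s_i=s'_i$ for each $i$ such that $y\notin E_i$. Denote the coordinates on $X$ by $(y,t_1,t_2)$ and the first projection by $p:X\to Y$. We identify $Y$ with $\rho(Y\times\{0\})$.

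Thus $X$ consists of $Y$ and, for each nonzero $s\in S_i$, of a copy of $N_i$ glued to $Y$ along $E_i$. The part
\[
U_s=\rho\bigl((N_i\setminus E_i)\times\{s\}\bigr)
\]
of this copy is the \emph{sheet} of index $s$; see Figure~\ref{fig:sheets}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \n in {1,...,14}{
  \fill ({3/\n},0) circle (1.1pt);
  \fill (0,{3/\n}) circle (1.1pt);}
\fill (0,0) circle (1.6pt);
\node[below left] at (0,0) {$0$};
\node[below] at (2.2,-.1) {$S_1$};
\node[left] at (-.1,2.2) {$S_2$};
\begin{scope}[shift={(6,0)}]
\foreach \n in {1,...,14}{\draw[thin] (0,0)--(4,{3/\n});}
\draw[very thick] (0,0)--(5.8,0);
\fill (0,0) circle (2pt);
\node[below] at (0,-.1) {$E_i$};
\node[below] at (2.2,-.1) {$N_i\setminus E_i$};
\node[below] at (5,-.1) {$Y\setminus N_i$};
\node[right] at (4,3) {$t_i=\delta_i$};
\node[right] at (4,1.5) {$t_i=\delta_i/2$};
\end{scope}
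\end{tikzpicture}
\caption{Left: the index space $S$. Right: the sheets of the $i$-th splitting over an arc of $Y$. A path can leave a sheet only through $E_i$.}
\label{fig:sheets}
\end{figure}

\begin{lemma}\label{lem:sheets}
The sheets are pairwise disjoint open subsets of $X$. For a nonzero $s\in S_i$, a connected subset of $p^{-1}(Y\setminus E_i)$ that meets $U_s$ is contained in $U_s$.
\end{lemma}
\begin{proof}
On the open set $p^{-1}(Y\setminus E_i)$, the function $t_i/\delta_i(y)$ is continuous with values in $\{0\}\cup\{1/n:n\geq1\}$. The sheet $U_s$ is the inverse image of the isolated value $s_i$, so it is both open and closed in $p^{-1}(Y\setminus E_i)$. Sheets with indices in the same $S_i$ correspond to distinct values. Sheets of different splittings are disjoint because $t_1t_2=0$ on $X$.
\end{proof}

\begin{notation}
For a closed set $C\subset S$ containing $0$, let $X_C$ be the union of $Y$ and of the sheets with indices in $C$.
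\end{notation}

\begin{lemma}\label{lem:harmless}
The space $X_C$ is contractible if $C$ is finite, and also if $C=S_1$ or $C=S_2$.
\end{lemma}
\begin{proof}
If $C$ is finite, then $X_C$ is a finite CW complex containing the contractible subcomplex $Y$. The quotient $X_C/Y$ is a wedge of copies of $N_1/E_1$ and $N_2/E_2$. Lemma~\ref{lem:complexes} shows that it is contractible, and hence so is $X_C$.

Let $C=S_i$, let $s^0$ be its point of norm $1$, and put $K=X_{\{0,s^0\}}$. Since $K$ and $Y$ are contractible complexes, there is a strong deformation retraction of $K$ onto $Y$. Restrict it to the copy $\rho(N_i\times\{s^0\})$ to obtain $h:N_i\times I\to K$. By the homotopy extension property, $ph$ extends to a homotopy $k:Y\times I\to Y$ starting at the identity. For $s\in S_i$, define $\iota_s:K\to X_C$ by multiplying $(t_1,t_2)$ by $\|s\|$. The formulas
\[
(y,0,\tau)\longmapsto k(y,\tau)\quad(y\in Y),\qquad
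(y,s,\tau)\longmapsto\iota_sh(y,\tau)\quad(y\in N_i)
\]
agree where both apply, and they do not depend on $s$ when $y\in E_i$. They therefore define a deformation of $X_C$ into $Y$, which is contractible.
\end{proof}

\section{The shape, the homotopy groups and the suspension}

\begin{proposition}\label{prop:cell-like}
The space $X$ is a two-dimensional path-connected cell-like continuum.
\end{proposition}
\begin{proof}
It is a countable union of closed connected two-dimensional polyhedra, all containing the vertex. So it is path-connected and of dimension two.

Let $C_m$ be the finite set consisting of $0$ and of the points of $S$ of norm at least $1/m$. Projecting all the other sheets to $Y$ defines a retraction $\kappa_m:X\to X_{C_m}$. It preserves $y$ and changes $(t_1,t_2)$ by less than $1/m$. If $f$ maps $X$ to a finite polyhedron, then $f\kappa_m$ converges uniformly to $f$, and is thus homotopic to $f$ for large $m$. It is nullhomotopic by Lemma~\ref{lem:harmless}.
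\end{proof}

\begin{proposition}\label{prop:weak}
The space $X$ is weakly contractible.
\end{proposition}
\begin{proof}
Triangulate $Y$ so that the $N_i$ and the $E_i$ are simplicial subcomplexes. Define $h:Y\to Y$ by replacing each barycentric coordinate $y_v$ by $\max\{y_v-1/4,0\}$ and normalizing. This makes sense because some coordinate is at least $1/3$. If all the coordinates of $y$ differ by less than $1/4$ from those of a point of $E_i$, then $h(y)\in E_i$. So there is $\varepsilon>0$ such that $\delta_i(y)<\varepsilon$ implies $h(y)\in E_i$, for $i=1,2$. The linear homotopy $h_\tau$ from the identity to $h$ preserves every subcomplex. Hence $H_\tau\rho(y,s)=\rho(h_\tau(y),s)$ defines a homotopy of $X$ starting at the identity.

Let $f:\Sp^k\to X$ be a map, with $k\geq1$. Call a nonzero index $s\in S_i$ \emph{deep} if there is $z\in\Sp^k$ with $f(z)\in U_s$ and $\delta_ipf(z)\geq\varepsilon$. By uniform continuity, there is $\eta>0$, independent of $s$ and $z$, such that $\delta_ipf$ is positive on the ball of radius $\eta$ about such a point $z$. This ball is connected, so it lies in $f^{-1}(U_s)$ by Lemma~\ref{lem:sheets}. The sets $f^{-1}(U_s)$ are pairwise disjoint, and a sphere contains only finitely many disjoint balls of radius $\eta$. Thus there are only finitely many deep indices.

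Let $C$ consist of $0$ and the deep indices. The map $H_1f$ takes its values in $X_C$, which is contractible by Lemma~\ref{lem:harmless}. So $f$ is nullhomotopic.
\end{proof}

To study the suspension, we attach to each open cell $e$ of $Y$ of positive dimension its \emph{type}
\[
T(e)=\{i:e\subset N_i\setminus E_i\}.
\]
The fiber of $p$ over a point of $e$ is parametrized by $S_{T(e)}$. The following table lists the types, together with the exponent sum $m_{ce}$ of each generator $e$ in the relator of each $2$-cell $c$.
\begin{equation}\label{eq:table}
\begin{array}{cc|cccc}
 & & a & b & x_1 & x_2\\
 & \text{type} & \{1,2\} & \{1,2\} & \{2\} & \{1\}\\ \hline
R_1 & \{1,2\} & -2 & 1 & -1 & 0\\
R_2 & \{1,2\} & 3 & -2 & 0 & -1\\
W_1 & \{1\} & 1 & 0 & 0 & 0\\
W_2 & \{2\} & 1 & -1 & 0 & 0
\end{array}
\end{equation}
For $T\subset\{1,2\}$, let $M_T$ be the submatrix formed by the rows and columns whose type contains $T$. The four matrices $M_\varnothing$, $M_{\{1\}}$, $M_{\{2\}}$, $M_{\{1,2\}}$ are the cellular boundary matrices of $Y$, $N_1/E_1$, $N_2/E_2$, $N/E$. By Lemma~\ref{lem:complexes}, each of them is invertible over $\mathbb Z$.

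\begin{proposition}\label{prop:suspension}
The suspension $\Sigma X$ is contractible.
\end{proposition}
\begin{proof}
Let $\chi_e$ denote the characteristic map of a cell $e$ of $Y$, and consider the maps $(z,s)\mapsto\rho(\chi_e(z),s)$, where $s\in S_{T(e)}$. For the edges, they identify $p^{-1}(Y^1)$ with the wedge of the spaces $\Sp^1\wedge(S_{T(e)})_+$. For a $2$-cell $c$, the corresponding map is a bijection from $(\operatorname{int}\D^2)\times S_{T(c)}$ onto $p^{-1}(c)$. On $\Sp^1\times\{s\}$ it spells the relator of $c$, each letter $e$ being read in the copy of the edge $e$ of index $q_{T(e)}(s)$. All these spaces are compact Hausdorff, so $X$ is the reduced mapping cone of the resulting pointed map
\[
\varphi:\bigvee_c\Sp^1\wedge(S_{T(c)})_+\longrightarrow\bigvee_e\Sp^1\wedge(S_{T(e)})_+ ,
\]
where $c$ ranges over the $2$-cells and $e$ over the edges. In particular, the inclusion of the basepoint of $X$ is a closed cofibration. Hence $\Sigma X$ is homotopy equivalent to $\rS X$, the reduced mapping cone of $\rS\varphi$. It suffices to prove that $\rS\varphi$ is a pointed homotopy equivalence.

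Let $V$ be a pointed space. For a compactum $Q$, put
\[
G(Q)=[\Sp^2\wedge Q_+,V]_*=\pi_2\bigl(C(Q,V)\bigr),
\]
the basepoint being the constant map. This is a contravariant functor from compacta to \emph{abelian} groups. Precomposition with $\rS\varphi$ is therefore the homomorphism
\begin{equation}\label{eq:linear}
\bigoplus_eG(S_{T(e)})\longrightarrow\bigoplus_cG(S_{T(c)}),\qquad
(u_e)_e\longmapsto\Bigl(\sum_em_{ce}\,\bigl(q_{T(e)}|_{S_{T(c)}}\bigr)^*u_e\Bigr)_c .
\end{equation}

Write $G=G(S)$ and $\theta_T=q_T^*$. The endomorphisms $\theta_1=\theta_{\{1\}}$ and $\theta_2=\theta_{\{2\}}$ of $G$ are commuting idempotents, with $\theta_1\theta_2=\theta_\varnothing$, and $\theta_{\{1,2\}}$ is the identity. Thus $G$ is the direct sum of the subgroups
\begin{align*}
G_\varnothing&=\theta_1\theta_2G, & G_{\{1\}}&=\theta_1(1-\theta_2)G,\\
G_{\{2\}}&=(1-\theta_1)\theta_2G, & G_{\{1,2\}}&=(1-\theta_1)(1-\theta_2)G .
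\end{align*}
On $G_T$, the idempotent $\theta_{T'}$ is the identity if $T\subset T'$, and is zero otherwise.

Since $q_{T'}$ is a retraction onto $S_{T'}$, it identifies $G(S_{T'})$ with $\theta_{T'}G=\bigoplus_{T\subset T'}G_T$. Under these identifications, the $(c,e)$-entry of \eqref{eq:linear} is the restriction of $m_{ce}\theta_{T(c)}$ to $\theta_{T(e)}G$. Consequently, \eqref{eq:linear} is the direct sum, over the four subsets $T$, of the homomorphisms given by the matrix $M_T$ acting on columns with entries in $G_T$. Each $M_T$ is invertible over $\mathbb Z$, so \eqref{eq:linear} is bijective. As $V$ is arbitrary, the Yoneda lemma shows that $\rS\varphi$ is a pointed homotopy equivalence.
\end{proof}

\section{An essential loop in a function space}

Let $\alpha:\Sp^1\to Y$ run once around the edge $a$. Since this edge lies in both $N_1$ and $N_2$, we can define
\begin{equation}\label{eq:loop}
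\ell:S\times\Sp^1\longrightarrow X,\qquad \ell(s,z)=\rho(\alpha(z),s).
\end{equation}
This is a loop in $C(S,X)$. Its image in the contractible space $C(S,Y)$ can be filled. By Lemma~\ref{lem:harmless}, so can its restrictions to $S_1$, to $S_2$ and to any finite subset of $S$.

\begin{proposition}\label{prop:loop}
The map $\ell$ does not extend to $S\times\D^2$.
\end{proposition}
\begin{proof}
Assume that $L:S\times\D^2\to X$ is an extension, and put $f(z)=pL(0,z)$. Then $f:\D^2\to Y$ fills $\alpha$. The set $f^{-1}(Y\setminus E)$ is open in $\D^2$, so its components are open and path-connected. Let $\Omega$ be the union of those components that meet $\Sp^1$.

We first show that $f$ has to sweep beyond $N$, in the sense that $f(\Omega)\not\subset N$. Suppose that $f(\Omega)\subset N$, so that $f(\overline\Omega)\subset N$. Since $\Omega$ is closed in $f^{-1}(Y\setminus E)$, we have $f(\overline\Omega\setminus\Omega)\subset E$. We can thus define a continuous map $g:\D^2\to N/E$ as the class of $f$ on $\overline\Omega$ and as the basepoint on $\D^2\setminus\Omega$. Every $z\in\Sp^1$ with $\alpha(z)\ne*$ belongs to $\Omega$. Hence $g$ fills the loop $a$ in $N/E$, which contradicts Lemma~\ref{lem:complexes}.

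There are therefore an index $i\in\{1,2\}$ and a path $\gamma:I\to\Omega$ such that
\begin{equation}\label{eq:escape}
\gamma(0)\in\Sp^1,\qquad f\gamma(1)\notin N_i .
\end{equation}
Let $s$ tend to $0$ in $S_i\setminus\{0\}$. The paths $pL(s,\gamma(-))$ converge uniformly to $f\gamma$, whose image is disjoint from the closed set $E_i$. For small $s$, the path $L(s,\gamma(-))$ thus lies in $p^{-1}(Y\setminus E_i)$. It starts at the point $\rho(\alpha\gamma(0),s)$ of $U_s$, so it stays in $U_s$ by Lemma~\ref{lem:sheets}. In particular $pL(s,\gamma(1))\in N_i$. Passing to the limit gives $f\gamma(1)\in N_i$, contrary to \eqref{eq:escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
If $X$ were contractible, then $C(S,X)$ would be contractible and the loop \eqref{eq:loop} could be filled. Proposition~\ref{prop:loop} excludes this. The other assertions are Propositions~\ref{prop:cell-like}, \ref{prop:weak} and~\ref{prop:suspension}.
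\end{proof}

\section{Germs of maps and compacta of dimension one}

From now on, $X$ denotes an arbitrary compactum.

Let $Z$ be a compact metric space, let $z\in Z$, and let $B_n$ be the closed ball of radius $1/n$ about $z$. For a metrizable space $V$, we define $\Gamma_z(V)$ to be the mapping telescope of the restriction maps
\[
C(B_1,V)\longrightarrow C(B_2,V)\longrightarrow C(B_3,V)\longrightarrow\cdots .
\]
We call it a \emph{germ space} of $V$. A compact subset of a telescope lies in a finite stage, so the homotopy groups of $\Gamma_z(V)$ are the direct limits of those of the spaces $C(B_n,V)$. The functor $\Gamma_z$ preserves homotopies, and sends a point to a half-line. In particular, it sends contractible spaces to contractible spaces.

\begin{lemma}\label{lem:germ-suspension}
Let $V$ be a compactum. Then $\Gamma_z(\Sigma V)$ is path-connected, and
\[
\widetilde H_{k+1}\bigl(\Gamma_z(\Sigma V)\bigr)\cong\widetilde H_k\bigl(\Gamma_z(V)\bigr)\qquad(k\geq0).
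\]
The fundamental group of $\Gamma_z(\Sigma V)$ is free. It is trivial if $\Gamma_z(V)$ is path-connected.
\end{lemma}
\begin{proof}
Evaluation at $z$ gives a map $\ev:\Gamma_z(\Sigma V)\to\Sigma V$. If $O\subset\Sigma V$ is open, then $\ev^{-1}(O)$ is the telescope of the spaces
\[
C'_n=\{f\in C(B_n,\Sigma V):f(z)\in O\}.
\]
Let $K$ be a compact polyhedron. By the tube lemma, any map $K\to C'_n$ takes values in $C(B_m,O)$ after restriction to a sufficiently small ball $B_m$. Applying this to spheres and to homotopies between them, we find that $\Gamma_z(O)\to\ev^{-1}(O)$ is a weak homotopy equivalence.

Now cover $\Sigma V$ by the complements $O_+$ and $O_-$ of the two poles. They are contractible, and their intersection is homotopy equivalent to $V$. Hence $\Gamma_z(\Sigma V)$ is the union of the two weakly contractible open sets $\ev^{-1}(O_\pm)$, whose intersection has the weak homotopy type of the nonempty space $\Gamma_z(V)$. This gives path-connectedness, and the Mayer--Vietoris sequence gives the homology. By the van Kampen theorem for groupoids \cite[Chapters~6 and~9]{Brown}, the fundamental group is free, with one generator for each path component of the intersection but one.
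\end{proof}

\begin{lemma}\label{lem:descent}
Let $X$ be a finite-dimensional compactum, and take $Z=X$. If $\Gamma_z(X)$ is weakly contractible for every $z\in X$, then $X$ is contractible.
\end{lemma}
\begin{proof}
Let $A\subset X$ be closed, let $W$ be an open neighborhood of $A$, and let $f:W\times\Sp^k\to X$ be a map, with $k\geq0$. Say that $f$ is \emph{fillable near $A$} if its restriction to $W'\times\Sp^k$ extends to $W'\times\D^{k+1}$ for some open neighborhood $W'\subset W$ of $A$. By hypothesis, $f$ is fillable near each point of $A$.

We prove by induction on $d$ that, for all $k$, every such $f$ is fillable near $A$ whenever $\dim A\leq d$. For $d=-1$, the set $A$ is empty and there is nothing to prove. Assume the statement for $d-1$.

We begin with a gluing step. Suppose that $f$ has fillings $f'$ and $f''$ over open neighborhoods $W'$ and $W''$ of closed subsets $A'$ and $A''$ of $A$, and that $\dim(A'\cap A'')\leq d-1$. Together, $f'$ and $f''$ form a map $(W'\cap W'')\times\Sp^{k+1}\to X$. By the induction hypothesis, it can be filled over an open neighborhood $W_0\subset W'\cap W''$ of $A'\cap A''$. This yields a homotopy
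\[
f_\tau:W_0\times\D^{k+1}\longrightarrow X
\]
from $f'$ to $f''$, equal to $f$ on $W_0\times\Sp^k$ for all $\tau$. The closed sets $A'\setminus W_0$ and $A''\setminus W_0$ are disjoint. Choose a map $\lambda:X\to I$ that equals $0$ on an open neighborhood $V'\subset W'$ of the first, and equals $1$ on an open neighborhood $V''\subset W''$ of the second. The maps $f'$ over $V'$, $f''$ over $V''$, and $(x,w)\mapsto f_{\lambda(x)}(x,w)$ over $W_0$ agree on the overlaps. So $f$ is fillable near $A'\cup A''$.

Since $A$ is compact and $\dim A\leq d$, it is covered by relatively open sets $V_1,\dots,V_m$ whose boundaries in $A$ have dimension at most $d-1$, and which are so small that $f$ is fillable near each $\overline{V_j}$. The closed sets
\[
A_j=\overline{V_j}\setminus(V_1\cup\dots\cup V_{j-1})
\]
cover $A$. The intersection of $A_j$ with $A_1\cup\dots\cup A_{j-1}$ lies in the union of the boundaries of $V_1,\dots,V_{j-1}$, so its dimension is at most $d-1$. Repeated gluing shows that $f$ is fillable near $A$, which completes the induction.

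Finally, take $A=X$ and $k=0$, and let $f$ consist of the identity and a constant map. A filling of $f$ is a contraction of $X$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X$ be a finite-dimensional compactum.
\begin{enumerate}
\item The space $X$ is contractible if and only if all its germ spaces are weakly contractible.
\item The space $\Sigma X$ is contractible if and only if all the germ spaces of $X$ are acyclic.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement follows from the homotopy invariance of $\Gamma_z$ and from Lemma~\ref{lem:descent}. If $\Sigma X$ is contractible, then so is each $\Gamma_z(\Sigma X)$, and $\Gamma_z(X)$ is acyclic by Lemma~\ref{lem:germ-suspension}. Conversely, if every $\Gamma_z(X)$ is acyclic, the same lemma shows that every $\Gamma_z(\Sigma X)$ is simply connected and acyclic, hence weakly contractible. The first statement then applies to the finite-dimensional compactum $\Sigma X$.
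\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Assume that $\dim X\leq1$ and that $\Sigma X$ is contractible. By Theorem~\ref{thm:criterion}, the germ spaces of $X$ are acyclic. We must show that they are simply connected.

Fix $x_0\in X$. For $Z=X$ and any $z\in X$, the space $\Gamma_z(X)$ is path-connected. So the inclusion into $X$ of some closed ball about $z$ is homotopic to the constant map $x_0$. In particular, $X$ is path-connected. Since $\dim X\leq1$, the cover by the interiors of these balls has a finite open refinement whose nerve is a graph. Map $X$ to this graph by a partition of unity, and pull back suitable neighborhoods of the vertices and of the middle parts of the edges. This gives a finite open refinement consisting of two families, each made of sets with pairwise disjoint closures. Let $V_+$ and $V_-$ be the unions of these families. Then $X=V_+\cup V_-$, and there are homotopies
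\[
h_\pm:\overline{V_\pm}\times I\longrightarrow X
\]
from the inclusions to the constant map $x_0$.

If one of $V_\pm$ is empty, then $X$ is contractible. Otherwise $A=\overline{V_+}\cap\overline{V_-}$ is nonempty, because $X$ is connected. Choose a map $\lambda:X\to[-1,1]$ equal to $-1$ outside $V_+$ and to $1$ outside $V_-$. Define $j:X\to\Sigma A$ by $j(x)=[x,\lambda(x)]$ for $x\in A$, and by sending any other point $x$ to the pole of height $\lambda(x)=\pm1$. This map is continuous on each of the closed sets $A$, $X\setminus V_+$ and $X\setminus V_-$, which cover $X$. Define $k:\Sigma A\to X$ by $k[x,t]=h_\pm(x,|t|)$ when $\pm t\geq0$. The formula
\[
(x,\tau)\longmapsto h_\pm\bigl(x,\tau|\lambda(x)|\bigr)\qquad\text{when }\pm\lambda(x)\geq0
\]
is a homotopy from the identity of $X$ to $kj$.

It follows that, for every $Z$ and every $z\in Z$, the group $\pi_1(\Gamma_z(X))$ embeds in $\pi_1(\Gamma_z(\Sigma A))$. The latter group is free by Lemma~\ref{lem:germ-suspension}, so the former is free by the Nielsen--Schreier theorem. Its abelianization is $H_1(\Gamma_z(X))=0$, so it is trivial. Thus all the germ spaces of $X$ are weakly contractible, and $X$ is contractible by Theorem~\ref{thm:criterion}.
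\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:loop} uses only the values of $s$ close to $0$. For the continuum \eqref{eq:X} and $Z=S$, the germ space at $0$ is therefore acyclic but not simply connected. By Theorem~\ref{thm:criterion}, every finite-dimensional solution of the Bestvina--Edwards problem has a germ space with these two properties.
\end{remark}

\begin{corollary}\label{cor:iterated}
Let $X$ be a finite-dimensional compactum such that $\Sigma^nX$ is contractible for some $n\geq1$. Then $\Sigma X$ is contractible. If $\dim X\leq1$, then $X$ is contractible.
\end{corollary}
\begin{proof}
The germ spaces of $\Sigma^nX$ are contractible. Applying Lemma~\ref{lem:germ-suspension} $n$ times shows that those of $X$ are acyclic. The two conclusions follow from Theorem~\ref{thm:criterion}(2) and Theorem~\ref{thm:main}(2).
\end{proof}

\end{document}
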